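\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newtcolorbox{resultbox}{colback=black!10,boxrule=0pt,arc=0pt}
\newtcolorbox{plainbox}{colback=white,colframe=black,boxrule=1pt,arc=0pt}
\newcounter{algo}
\newenvironment{algo}{\refstepcounter{algo}\begin{plainbox}\textbf{Algorithm \thealgo:}}{\end{plainbox}}

\title{Work-Conserving Multicast Switching\\ with Asymptotically Optimal Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $N\times N$ crossbar switch has \emph{speedup} $S$ if it can be reconfigured $S$ times while one packet arrives on a line. It is measured against the ideal \emph{output-queued} switch, in which packets reach their outputs instantly. A classical theorem of Chuang, Goel, McKeown and Prabhakar says that speedup $2$ suffices to emulate the ideal switch exactly when each packet has one destination. This paper concerns \emph{multicast} traffic, where a packet may have any set of destinations.

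\medskip
For multicast traffic, the right speedup was unknown even for the weaker goal of \emph{work conservation}, which asks that no output idles while the switch holds a packet for it. Speedup $N$ is trivially enough. To our knowledge, neither an $o(N)$ upper bound nor an $N^{\Omega(1)}$ lower bound was known.

\medskip
We determine the answer up to an additive logarithm. An online scheduler with speedup $\frac12\sqrt N+O(\log N)$ exactly emulates a first-in first-out output-queued switch on all multicast traffic. Conversely, speedup $\frac12\lfloor\sqrt N\rfloor$ is necessary for work conservation, even offline and even if any fixed lag is tolerated. More generally, if packets have at most $F$ destinations and the ideal queues hold at most $B\ge N$ packets, the optimal speedup is $\Theta(\min\{F,\sqrt N,\log B/\log\log B\})$.
\end{abstract}

\section{Introduction}

A packet switch forwards packets from $N$ inputs to $N$ outputs, and each line carries one packet per time slot. Ideally, every packet would join a queue at its output as soon as it arrives. Such an \emph{output-queued} (OQ) switch is costly, because an output may have to accept $N$ packets in one slot. The usual alternative is a crossbar with buffers on both sides, which runs $S$ transfer phases per slot. The number $S$ is the \emph{speedup}, and a basic question of switching theory is how large it must be for the crossbar to match the OQ switch \cite{PM,CGMP,KPCS,AHK}.

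There are two standard meanings of ``match.'' The crossbar \emph{emulates} the OQ switch if every packet leaves both switches in the same slot. It is \emph{work conserving} if an output never idles while the switch holds a packet for it. We study both for \emph{multicast} packets, which are addressed to sets of outputs. A crossbar can send one packet to many outputs in a single phase. The difficulty is that the destinations of a packet may be congested to very different degrees, so that no single moment suits all of them.

\paragraph{Prior works:}
The unicast case is well understood. Prabhakar and McKeown \cite{PM} showed that speedup $4$ suffices for emulation. Chuang, Goel, McKeown and Prabhakar \cite{CGMP} lowered this to $2$, for first-in first-out (FIFO) queues and for the more general push-in first-out (PIFO) queues. Krishna, Patel, Charny and Simcoe \cite{KPCS} obtained work conservation with speedup $2$. For packets with up to $F$ destinations, the argument of \cite{CGMP} gives speedup $F+1$, which in general is no better than the trivial bound $N$. Ajmone Marsan, Bianco, Giaccone, Leonardi and Neri \cite{ABGLN} showed that when the inputs keep a FIFO queue per multicast flow, the speedup needed for full throughput grows with $N$. Turner \cite{Turner} studied how fast a fixed batch of multicast packets can be transferred. He pointed to work-conserving scheduling as the problem of greater practical interest, left it open, and suggested that an approximate form of it might be attainable. This leads to the following question:
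\begin{quote}
\emph{How much speedup does a crossbar need to be work conserving, or to emulate output queueing, on multicast traffic?}
\end{quote}

\paragraph{Our contribution:}
We answer this question, including the leading constant. Below, a switch has \emph{lag} $\Lambda$ if none of its outputs ever falls more than $\Lambda$ slots behind the OQ switch (Definition~\ref{def:goals}). Work conservation is lag $0$.

\begin{resultbox}
\begin{theorem}\label{thm:main}
An online scheduler with speedup $\frac12\sqrt N+O(\log N)$ emulates a FIFO OQ switch on all multicast traffic, and so is work conserving. Conversely, for every $\Lambda\ge 0$, guaranteeing lag $\Lambda$ requires speedup at least $\frac12\lfloor\sqrt N\rfloor$, even offline.
\end{theorem}
\end{resultbox}

The hard traffic is periodic and overloads no port on average, but it builds very long queues. Our second result shows that this is unavoidable. In particular, if the queues of the OQ switch have length polynomial in $N$, then a sublogarithmic speedup suffices.

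\begin{resultbox}
\begin{theorem}\label{thm:bounded}
Let $1\le F\le N\le B$. Consider traffic in which packets have at most $F$ destinations and no queue of the OQ switch exceeds length $B$. The optimal speedup, both for FIFO emulation and for work conservation, and both online and offline, is
\[
\Theta\left(\min\left\{F,\ \sqrt N,\ \frac{\log B}{\log\log B}\right\}\right).
\]
\end{theorem}
\end{resultbox}

Almost the same bounds hold for PIFO queues, which include strict priorities and weighted fair queueing.

\begin{resultbox}
\begin{theorem}\label{thm:pifo}
Every PIFO OQ switch can be emulated online on all multicast traffic with speedup $2\lceil\sqrt N\rceil$. On the traffic of Theorem~\ref{thm:bounded}, speedup $\min\{F+1,O(\log B)\}$ also suffices.
\end{theorem}
\end{resultbox}

Thus PIFO emulation also takes speedup $\Theta(\sqrt N)$. For PIFO we do not determine the leading constant, and a factor $\log\log B$ remains open for bounded queues.

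\subsection{Further Related Work}

Transferring one batch of multicast packets is a generalization of bipartite edge coloring. One approach gives each packet a random \emph{menu} of phases and lets each output choose from the menus by a matching. This is Turner's random menu method \cite{Turner}; see also the work of Kirkpatrick, Klawe and Pippenger \cite{KKP} on connection networks. Matchings from a few random choices also underlie cuckoo hashing \cite{FPSS} and the streaming edge coloring algorithm of Behnezhad and Saneian \cite{BS}. Our Lemma~\ref{lem:sparse} adapts the union bound in the one-sided $k$-out lemma of \cite{BS} to larger and dependent menus.

For the parallel packet switch, a different architecture, Iyer and McKeown \cite{IM} obtained multicast emulation with speedup $O(\sqrt N)$ by balancing replication at the inputs against replication inside the switch. Our schedulers also mix these two kinds of replication. Frame-based scheduling was used by Attiya, Hay and Keslassy \cite{AHK} to mimic an OQ switch with bounded extra delay for packets of variable size. Kim et al.\ \cite{KSMEK} studied multicast throughput when the inputs may code packets together, which we do not allow.

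\subsection{Preliminaries}

We assume $N\ge4$, write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$, and take $\log$ in base $2$.

\paragraph{The switch model:}
Time is divided into slots $0,1,2,\dots$. At the start of a slot, each input receives at most one packet, with a set of destination outputs. The size of this set is the packet's \emph{fanout}. A \emph{copy} is a packet together with one of its destinations. The slot continues with $S$ \emph{phases}. In a phase, each input transmits at most one packet, and each output listens to at most one input. A copy \emph{crosses} when its output hears its packet, and until then it is \emph{waiting}. Copies of one packet may cross together or in different phases. At the end of the slot, each output emits at most one copy that has crossed. Buffers are unbounded and can be read in any order.

The \emph{shadow switch} is an OQ switch that is fed the same arrivals. Each copy joins the queue of its output on arrival, and the head of each nonempty queue departs at the end of every slot. Under FIFO, new copies join the tail, in any order within a slot. Under PIFO, they may be inserted anywhere, but queued copies never change their relative order. An online scheduler sees the arrivals and the shadow queues up to the current slot. The \emph{backlog} of the traffic is the greatest length of a shadow queue.

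For a copy $c$, let $a(c)$ be its arrival slot and $d(c)$ its departure slot in the shadow switch. Its \emph{window} is $\ell(c):=d(c)-a(c)+1$. Under FIFO, $\ell(c)$ is the position of $c$ in its queue on arrival, so it is known at once and is at most the backlog.

\begin{definition}[emulation and lag]\label{def:goals}
A copy $c$ is \emph{on time} if it crosses by slot $d(c)$. A schedule \emph{emulates} the shadow switch if every copy that departs from the shadow switch is on time, and is emitted in slot $d(c)$. A schedule has \emph{lag} $\Lambda$ if, for every $t$, each output emits at least as many copies by slot $t+\Lambda$ as it does in the shadow switch by slot $t$.
\end{definition}

A \emph{frame} of length $T$ is a set of slots $\{fT,\dots,(f+1)T-1\}$, and $f$ is its index. We do not charge for computation. Randomness is used only to find schedules for finite batches of copies. Each attempt succeeds with probability at least $1/2$ and is checked by bipartite matching. One can repeat until success, or search deterministically, so our guarantees hold with certainty on infinite inputs.

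Given items with finite sets called \emph{menus}, a \emph{transversal} picks an element from each item's menu so that all picks are distinct.

\begin{proposition}[Hall's theorem]
A transversal exists if and only if, for every $k$, the menus of any $k$ items cover at least $k$ elements.
\end{proposition}

\section{Overview of Techniques}

This section is informal, and the later proofs do not depend on it.

\paragraph{Where $\frac12\sqrt N$ comes from:}
Suppose that an output receives a long burst of $\lambda>S$ copies per slot. It can take only $S$ of them promptly, so a fraction $1-S/\lambda$ must be transmitted much later. An output emits one copy per slot, so under sustainable traffic it spends at most a $1/\lambda$ fraction of the time in such bursts. Hence a packet can meet about $N/\lambda$ bursting outputs. If all of its late copies need separate transmissions, its input pays
\[
\frac N\lambda\left(1-\frac S\lambda\right)\le\frac{N}{4S}
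\]
transmissions per slot, with equality at $\lambda=2S$. The input can afford this exactly when $S\ge\frac12\sqrt N$. For the lower bound, we give the destinations of each packet bursts of very different lengths. Its late copies then cross at very different times, so they do need separate transmissions.

\paragraph{Short windows:}
We sort copies into levels by their windows, which grow by a factor $R\approx\sqrt{\log B}$ per level. Each level is served in frames of its own length $T$. Since an output chooses from all menus at once by a matching, menus of size about $\sqrt{\log N/\log T}$ suffice, and these sizes sum to $O(\log B/\log R)$. An output may need $R$ phases per slot for one level, so we cannot give each level its own phases. Instead, we delay every batch by one extra frame. The FIFO order then implies that an output takes part in at most two consecutive levels at any time, and so levels of equal parity can share phases.

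\paragraph{Long windows:}
Copies with windows above $3N^2$ leave enough time to realize the calculation above. Some are multicast in the next frame. The others are sent individually, at evenly spaced times shortly before they are due. This leaves the outputs almost saturated by multicasts and the inputs almost saturated by individual transfers. Serving the two kinds separately would lose a factor of two. To overlap them, the inputs issue menus for the multicasts and the outputs issue menus for the individual transfers. Every port then solves a matching problem that avoids the menus it issued itself.

\section{Short Windows: Speedup $O(\log B/\log\log B)$}\label{sec:short}

The shadow switch is FIFO in this section and the next. Our goal here is the following lemma, which assumes nothing about copies with larger windows.

\begin{lemma}\label{lem:short}
For every $B\ge N$, an online scheduler with $O(\log B/\log\log B)$ phases per slot delivers all copies of window at most $B$ on time.
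\end{lemma}

\subsection{Scheduling One Batch}

\begin{lemma}\label{lem:sparse}
Let $q\ge3$, and let each of $m\le P/256$ items have a random menu of exactly $q$ elements of $[P]$. Suppose that for every set $X$ of items and every $Y\subseteq[P]$, all menus of $X$ lie in $Y$ with probability at most $(4|Y|/P)^{q|X|}$. Then a transversal exists with probability at least $1-(4q/P)^{q(q-2)}$.
\end{lemma}

\begin{proof}
If there is no transversal, the menus of some $k$ items cover fewer than $k$ elements. Then $k>q$, and these menus lie in a set of size $k$. For a given $k$, this has probability at most
\[
\binom mk\binom Pk\left(\frac{4k}P\right)^{qk}
\le\left(\frac{16e^2m}{P}\right)^k\left(\frac{4k}{P}\right)^{(q-2)k}
\le2^{-k}\left(\frac{4q}P\right)^{q(q-2)}.
\]
The last step uses $16e^2<128$ and the fact that $(4k/P)^k$ decreases in $k$ for $k\le P/(4e)$. Summing over $q<k\le m$ proves the lemma.
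\end{proof}

For $T\ge2$, define the menu size
\[
q(T):=2+\left\lceil\sqrt{\log(2N)/\log T}\right\rceil.
\]
Since $\sum_{r\le J}r^{-1/2}\le2\sqrt J$, for every $R\ge2$ we have
\begin{equation}\label{eq:sum}
\sum_{r=1}^Jq(R^r)\le3J+2\sqrt{J\log(2N)/\log R}.
\end{equation}

\begin{lemma}\label{lem:batch}
Consider $T\ge2$ slots with $W\ge4q$ phases each, where $q=q(T)$. Suppose that for each input, at most $W/2-2q$ phases of each slot are unavailable. Take a batch of waiting copies that involves at most $T$ packets of each input and at most $WT/256$ copies for each output. The batch can be delivered in these slots so that each input uses only available phases, and at most $2q$ of them per slot.
\end{lemma}

\begin{proof}
Let $P=WT$. Each input builds a menu of $q$ phases for each of its packets, drawing one phase at a time uniformly from its \emph{eligible} phases. A phase is eligible if it is available, the input has not drawn it before, and the input has drawn fewer than $2q$ phases of the same slot.

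Before any draw, the input has made fewer than $qT$ draws, so fewer than $T/2$ slots have reached the limit $2q$. Each other slot has at least $W/2$ eligible phases. Hence at least $P/4$ phases are eligible. Conditioned on all earlier draws, a draw therefore lands in a fixed set $Y$ with probability at most $4|Y|/P$.

The copies for one output belong to distinct packets, so their menus satisfy the hypothesis of Lemma~\ref{lem:sparse}. They lack a transversal with probability at most
\[
\left(\frac{4q}{WT}\right)^{q(q-2)}\le T^{-(q-2)^2}\le\frac1{2N}.
\]
So with probability at least $1/2$, every output has a transversal. Each input now transmits each packet in all phases of its menu, which is possible because its menus are disjoint. Each output listens according to its transversal.
\end{proof}

\subsection{The Algorithm}

\begin{algo}\label{alg:short}
Scheduling the copies of window at most $B$.

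\medskip
\textbf{Parameters:} $R:=\max\{4,\lceil\sqrt{\log B}\rceil\}$, \ $J:=\lfloor\log B/\log R\rfloor$, \ $T_r:=R^r$, \ $q_r:=q(T_r)$, and $W:=\max\{1280R,\ 4\sum_{r=1}^Jq_r\}$.
\begin{enumerate}
\item Split the phases of each slot into $4R$ \emph{immediate}, $W$ \emph{even} and $W$ \emph{odd} phases.
\item A copy $c$ has level $0$ if $\ell(c)\le4R$, and level $r\in[J]$ if $4T_r<\ell(c)\le4T_{r+1}$.
\item In the immediate phases, each input transmits its new packet, and each output collects its new copies of level $0$ one by one.
\item For $r\in[J]$, use frames of length $T_r$. The level-$r$ copies that arrive in frame $f$ form a batch, whose \emph{service frame} is frame $f+2$.
\item When a service frame begins, schedule its batch by Lemma~\ref{lem:batch} in the phases with the parity of $r$. A phase is unavailable to an input if that input uses it for a previously scheduled batch. Batches that begin together are scheduled in any order.
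\end{enumerate}
\end{algo}

\subsection{Correctness and the Number of Phases}

Every copy of window at most $B$ has a level, because $T_{J+1}>B$. Copies that arrive together for one output have distinct windows. So at most $4R$ of them have level $0$, and these cross on arrival.

Let $c$ have level $r\ge1$, and let $t$ be any slot of its service frame. By the definitions,
\begin{equation}\label{eq:times}
t-3T_r<a(c)<t-T_r\qquad\text{and}\qquad t+T_r<d(c)<t+4T_{r+1}.
\end{equation}
In particular, $c$ is on time if it crosses in its service frame. It remains to check that each batch can be scheduled and that different batches do not collide.

\begin{claim}\label{cl:applies}
Every batch satisfies the hypotheses of Lemma~\ref{lem:batch}.
\end{claim}

\begin{proof}
A batch of level $r$ arrives in $T_r$ slots, so it involves at most $T_r$ packets per input. Its copies for one output have distinct departure slots in a range of $T_r+4T_{r+1}\le5RT_r\le WT_r/256$ slots. Finally, a slot lies in one frame of each level. So an input has at most $\sum_{r'\ne r}2q_{r'}\le W/2-2q_r$ unavailable phases in it.
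\end{proof}

\begin{claim}\label{cl:levels}
If two batches of levels $r\ge1$ and $r'\ge r+2$ have overlapping service frames, then no output has a copy in both.
\end{claim}

\begin{proof}
Let $t$ be a common slot, and let $c,c'$ be copies for the same output in the two batches, respectively. By \eqref{eq:times} and $R\ge4$,
\[
a(c')<t-T_{r'}<t-3T_r<a(c),\qquad d(c')>t+T_{r'}\ge t+4T_{r+1}>d(c).
\]
Thus $c'$ arrives before $c$ and departs after it, contradicting FIFO.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
By Claim~\ref{cl:applies}, every batch gets a schedule in its service frame. By construction, no input uses a phase for two batches. Two batches that share a phase have distinct levels of equal parity, so by Claim~\ref{cl:levels} they have no output in common. Hence the combined schedule is valid and on time.

It uses $4R+2W$ phases per slot. Since $\log(2N)\le2\log B$, inequality \eqref{eq:sum} gives $\sum_rq_r=O(\log B/\log R)$. The total is $O(R+\log B/\log R)=O(\log B/\log\log B)$.
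\end{proof}

\section{Arbitrary Traffic: Speedup $\frac12\sqrt N+O(\log N)$}\label{sec:long}

We now prove the upper bound of Theorem~\ref{thm:main}. Speedup $N$ delivers every copy on arrival, so we may assume that $N$ exceeds a large constant. Call a copy \emph{long} if its window exceeds $3N^2$. All frames in this section have length $N$, and we set
\[
K:=\left\lceil\tfrac12\sqrt N\right\rceil+1,\qquad q:=\lceil24\ln N\rceil.
\]

\begin{definition}[balanced batch]
A set of copies, each labeled \emph{shared} or \emph{single}, is \emph{balanced} if:
\begin{enumerate}
\item at each input, the shared copies belong to at most $N$ packets, and there are at most $KN$ single copies;
\item at each output, there are at most $KN$ shared copies and at most $3N$ single copies.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:reduction}
At the end of each frame, the long copies that arrived in it can be labeled and assigned to later frames, online, so that two conditions hold. The frame assigned to a copy $c$ ends by slot $d(c)$, and the set of all copies assigned to any one frame is balanced.
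\end{claim}

\begin{lemma}\label{lem:balanced}
Every balanced batch can be delivered in $(K+3q)N$ phases.
\end{lemma}

These two statements give the upper bound as follows.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Deliver the copies that are not long by Lemma~\ref{lem:short} with $B=3N^2$, using $O(\log N/\log\log N)$ phases per slot. Assign the long copies to frames by Claim~\ref{cl:reduction}. The batch of a frame is known, and has arrived, before the frame begins. By Lemma~\ref{lem:balanced}, another $K+3q=\frac12\sqrt N+O(\log N)$ phases per slot deliver it within the frame. Hence every copy is on time.
\end{proof}

\subsection{Reduction to Balanced Batches}

\begin{algo}\label{alg:long}
Assigning long copies to frames.

\medskip
\textbf{Parameter:} $G:=2\sqrt N$.

\medskip
At the end of frame $f$, do the following for each output $j$ that received long copies in it.
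\begin{enumerate}
\item Let $n_i$ be the number of these copies from input $i$. Let $M:=\sum_in_i$, and let $\delta$ be their earliest departure slot. Define the real interval
\[
I_{j,f}:=[\delta-2N^2,\ \delta-2N^2+M).
\]
\item For each $i$, label $x_i:=\min\{n_i,\lfloor M/G\rfloor\}$ of the $n_i$ copies single, and the rest shared.
\item Assign the shared copies to frame $f+1$.
\item For each $i$ with $x_i>0$, cut $I_{j,f}$ into $x_i$ half-open pieces of equal length. Give their left endpoints as \emph{targets} to the $x_i$ single copies from $i$, one each. Assign a copy with target $\tau$ to frame $\lfloor\tau/N\rfloor$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Claim~\ref{cl:reduction}]
We use Algorithm~\ref{alg:long}. Note that $n_i\le N$ and $M\le N^2$.

\paragraph{Timing:}
The frame of a shared copy $c$ ends before slot $a(c)+2N\le d(c)$. For single copies, we have $\delta\ge fN+3N^2$, so each target satisfies
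\[
(f+1)N\le\delta-2N^2\le\tau<\delta-N^2.
\]
Its frame thus comes after frame $f$, and its last slot is less than $\tau+N\le\delta\le d(c)$.

\paragraph{Shared copies:}
The shared copies of frame $f+1$ all arrived in frame $f$, so they belong to at most $N$ packets per input. Using $n_i\le N$, their number at an output is
\[
\sum_i(n_i-x_i)\le N+\sum_i\left(n_i-\frac MG\right)^+
\le N+M\left(1-\frac M{GN}\right)^+
\le N+\frac{GN}4\le KN.
\]

\paragraph{Single copies:}
Fix an output $j$. By FIFO, the $M$ copies considered in frame $f$ depart before every copy for $j$ that arrives in a later frame. So the value of $\delta$ in any later frame is at least $\delta+M$. The intervals $I_{j,f}$ for different $f$ are therefore disjoint. Now fix a frame $g$, which receives the targets in $\Phi:=[gN,(g+1)N)$.

The targets of copies from $i$ to $j$ are left endpoints of disjoint pieces, each of length at least $G$. So at most $N/G+1$ of them lie in $\Phi$. Summing over $j$, input $i$ has at most $N(N/G+1)\le KN$ single copies in frame $g$.

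For output $j$, an interval $I_{j,f}$ contained in $\Phi$ contributes at most $M$ targets, which is its length. At most two other intervals meet $\Phi$. If one of them overlaps $\Phi$ in length $y$, it contributes at most $\sum_i(yx_i/M+1)\le y+N$ targets. All overlaps together have length at most $N$, so output $j$ has at most $3N$ single copies in frame $g$.
\end{proof}

\subsection{Scheduling a Balanced Batch}

A port must now use almost all of its phases, so Lemma~\ref{lem:sparse} does not apply. With menus of logarithmic size, no spare elements are needed.

\begin{lemma}\label{lem:tight}
Let $P\ge4$ satisfy $q\ge12\ln P$, and fix $Z\subseteq[P]$ with $|Z|\le P/4$. Let $m\le P-|Z|$ items have random menus in $[P]$. Suppose that for every set $X$ of items and every $Y\subseteq[P]$, all menus of $X$ lie in $Y$ with probability at most $(|Y|/P)^{q|X|}$. Then a transversal avoiding $Z$ exists with probability at least $1-4/P$.
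\end{lemma}

\begin{proof}
Otherwise, Hall's theorem gives a set $X$ of $k\ge1$ items whose menus lie in a set $Y\supseteq Z$ of size $|Z|+k-1$. Put $u:=P-|Y|$, and note that $u>m-k\ge0$. We bound the probability of this event for each $k$.

If $|Y|\le P/2$, there are at most $P^{2k}$ pairs $(X,Y)$, and each has probability at most $2^{-qk}\le P^{-3k}$. Their total is at most $P^{-k}$.

If $|Y|>P/2$, then $k>P/4$. Specifying $X$ and $Y$ by their complements, there are at most $P^{m-k}P^u\le P^{2u}$ pairs. Each has probability at most $(1-u/P)^{qk}\le e^{-uq/4}\le P^{-3u}$. Their total is at most $P^{-u}$.

Distinct values of $k$ give distinct values of $u$. So the failure probability is at most $2\sum_{s\ge1}P^{-s}\le4/P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Let $P:=(K+3q)N$. For large $N$ we have $16N\le P\le N^2$ and $3qN\le P/4$. In particular, $q\ge12\ln P$.

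Each of the $2N$ ports independently draws a uniform permutation of $[P]$, and \emph{issues} consecutive blocks of $q$ entries as menus. An input issues one menu for each of its packets that has a shared copy, and all shared copies of that packet use this menu. An output issues one menu for each of its single copies. Let $Z_v$ be the union of the menus issued by port $v$. Then $|Z_v|\le3qN$.

Next, each output $v$ seeks a transversal avoiding $Z_v$ for its shared copies. Each input $v$ seeks a transversal avoiding $Z_v$ for its single copies. In both cases there are at most $KN\le P-|Z_v|$ items. Their menus are different blocks issued by ports on the opposite side, so they are independent of $Z_v$. For a set $X$ of these items, the menus issued by any one port together form a uniform subset of $[P]$ of some fixed size $s$. It lies in $Y$ with probability $\binom{|Y|}s/\binom Ps\le(|Y|/P)^s$. The ports are independent and the sizes $s$ sum to $q|X|$, so Lemma~\ref{lem:tight} applies after conditioning on $Z_v$. All ports succeed with probability at least $1-8N/P\ge1/2$.

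Let every copy cross in the phase picked for it, and consider a phase $\varphi$. If $\varphi\in Z_i$ for an input $i$, then $i$ sends only the packet whose menu contains $\varphi$. Otherwise it sends at most one single copy and nothing else. If $\varphi\in Z_j$ for an output $j$, then $j$ receives at most the single copy whose menu contains $\varphi$. Otherwise it receives at most one shared copy and nothing else. The schedule is therefore valid.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

Both lower bounds come from one family of instances.

\begin{lemma}\label{lem:lower}
Let $m,\lambda\ge1$, $Q\ge2$ and $\Lambda\ge0$ be integers with $m\lambda\le N$, and put $\eta:=(\lambda+2\Lambda)/Q$. There is periodic traffic of fanout $m$ and backlog at most $\lambda Q^m$ on which every schedule with lag $\Lambda$ has speedup
\[
S\ge\frac{m\lambda}{\lambda+m(1+\eta)}.
\]
\end{lemma}

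We first use the lemma to complete the proofs of our first two theorems.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $m=\lambda=\lfloor\sqrt N\rfloor$. Then $S\ge m/(2+\eta)$ for every $Q$, and $\eta\to0$ as $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Emulation implies work conservation, so it suffices to bound online emulation from above and offline work conservation from below. The three upper bounds are Lemmas~\ref{lem:short}, \ref{lem:pifo-root} and~\ref{lem:fanout}. For the lower bound, let $m$ be the largest integer with $m\le F$, $m^2\le N$ and $m^{m+1}\le B$. Then $m=\Theta(\min\{F,\sqrt N,\log B/\log\log B\})$. If $m=1$, the bound is trivial. Otherwise, Lemma~\ref{lem:lower} with $\lambda=Q=m$ and $\Lambda=0$ gives $S\ge m/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use $\lambda$ inputs and $m\lambda$ outputs. The outputs are named $(r,h)$, where $r\in[m]$ is the \emph{scale} and $0\le h<\lambda$. In slot $t$, each of the $\lambda$ inputs receives a packet with destinations
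\[
\bigl\{\,(r,\ \lfloor t/Q^r\rfloor\bmod\lambda)\ :\ r\in[m]\,\bigr\}.
\]
An output of scale $r$ thus receives \emph{bursts} of $\lambda Q^r$ copies. A burst lasts $Q^r$ slots, and a new one starts every $\lambda Q^r$ slots. The shadow switch clears each burst just before the next one starts, so the backlog is at most $\lambda Q^m$.

Fix a schedule with speedup $S$ and lag $\Lambda$. The \emph{age} of a copy is the slot in which it first crosses minus its arrival slot. Let $A_r:=\lambda Q^r+\Lambda$ for $0\le r\le m$. Call a copy of scale $r$ \emph{typical} if its age lies in $[A_{r-1},A_r)$. Consider a burst of scale $r$ that starts in slot $t_0$.

\paragraph{Few copies are early:}
Copies of the burst with age below $A_{r-1}$ cross within $Q^r+A_{r-1}$ consecutive slots, all to the same output. There are at most $S(Q^r+A_{r-1})$ of them.

\paragraph{Few copies are late:}
By slot $t_1:=t_0+\lambda Q^r-1$, the shadow output has emitted this burst and all earlier ones. So at least that many copies have crossed to this output by slot $t_1+\Lambda$. Later bursts arrive after $t_1$, so they account for at most $S\Lambda$ of these crossings. Hence all but at most $S\Lambda$ copies of our burst cross by slot $t_1+\Lambda$, and thus have age below $A_r$.

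\paragraph{Counting transmissions:}
The number of typical copies in the burst is therefore at least
\[
\lambda Q^r-S\bigl(Q^r+\lambda Q^{r-1}+2\Lambda\bigr)\ge Q^r\bigl(\lambda-S(1+\eta)\bigr).
\]
Let $H$ be a multiple of $Q^m$. The first $H$ slots contain $H/Q^r$ bursts of each scale $r$, and so at least $mH(\lambda-S(1+\eta))$ typical copies arrive in them.

No two typical copies cross in the same transmission. Indeed, they would belong to the same packet and have the same age. But a packet has one copy per scale, and the ranges $[A_{r-1},A_r)$ are disjoint. All these transmissions are made by $\lambda$ inputs in the first $H+A_m$ slots, so
\[
mH\bigl(\lambda-S(1+\eta)\bigr)\le\lambda S(H+A_m).
\]
Dividing by $H$ and letting $H\to\infty$ proves the lemma.
\end{proof}

Taking $m=F$, $\lambda=\lfloor N/F\rfloor$ and $Q\to\infty$ also shows that fanout $F=o(\sqrt N)$ requires speedup $(1-o(1))F$ when the backlog is unrestricted. So for $1\ll F\ll\sqrt N$, the bound $F+1$, which sends every copy separately, is asymptotically optimal.

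\section{Generalization to PIFO Queues}\label{sec:pifo}

Under PIFO, later arrivals can postpone a copy, so departure slots are not known in advance. Theorem~\ref{thm:pifo} follows from the two lemmas below together with Lemma~\ref{lem:fanout} in Appendix~\ref{app:fanout}.

\begin{lemma}\label{lem:pifo-root}
Speedup $2\lceil\sqrt N\rceil$ suffices to emulate any PIFO switch online.
\end{lemma}

\begin{proof}
Let $k:=\lceil\sqrt N\rceil$, and number the ports on each side from $0$ to $N-1$. In the first $k$ phases of a slot, each input transmits its new packet. Each output collects the $k$ of its new copies that are closest to the head of its shadow queue, or all of them if there are fewer. The remaining new copies are \emph{deferred}.

The other $k$ phases run through cyclic shifts. In the $s$-th such phase of slot $t$, input $i$ is connected to output $(i+tk+s)\bmod N$. Among its waiting copies for that output, it sends the one closest to the head. Since $k^2\ge N$, each input is connected to each output at least once in any $k$ consecutive slots.

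Suppose that some copy is not on time, and let $c$ be such a copy with least $d(c)$. Up to that slot, every waiting copy is still in its shadow queue, so the rule is well defined. Say that $c$ goes from $i$ to $j$. Call a deferred copy from $i$ to $j$ \emph{urgent} if its departure slot is at most $d(c)$. Let $u\le d(c)$ be the last slot such that no urgent copy is waiting just before the arrivals of slot $u$, and put $L:=d(c)-u+1$.

In each slot of $[u,d(c)]$, some urgent copy is waiting at the end of the slot, and hence throughout its phases. So every shift phase that connects $i$ to $j$ in these slots carries an urgent copy. Counting $c$ as well, at least $\lfloor L/k\rfloor+1>L/k$ urgent copies arrive in $[u,d(c)]$. They come from one input, so they arrive in distinct slots. Each was deferred behind $k$ copies for $j$ that arrived in the same slot and depart earlier. Thus more than $L$ copies depart from the shadow queue of $j$ in the $L$ slots of $[u,d(c)]$, a contradiction.
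\end{proof}

\begin{lemma}\label{lem:pifo-log}
If the backlog is at most $B$, where $B\ge N$, then speedup $O(\log B)$ suffices to emulate any PIFO switch online.
\end{lemma}

\begin{proof}
We use levels $r=0,\dots,J$, where $J:=\lceil\log B\rceil$, and level $r$ has frames of length $2^r$. Just after the arrivals in the last slot of one of its frames, level $r$ \emph{selects} the unselected copies that arrived in this frame and are now among the first $2^{r+2}$ of their shadow queues. Within a slot, lower levels select first.

Copies selected by level $0$ cross on arrival, using four phases. Copies selected by level $r\ge1$ cross in the next frame of that level, using $W_r:=\max\{1024,4q(2^r)\}$ phases per slot that are reserved for the level. Lemma~\ref{lem:batch} applies, because each input has at most $2^r$ packets and each output has at most $2^{r+2}\le W_r2^r/256$ copies.

If level $r-1$ passes over a queued copy $c$, then $c$ has at least $2^{r+1}$ copies ahead of it, so $d(c)\ge a(c)+2^{r+1}$. Hence $c$ is still queued when level $r$ examines it. If it is selected there, it crosses before slot $a(c)+2^{r+1}$ and is on time. Every copy is selected by level $J$ at the latest, since queues have length at most $B$. By \eqref{eq:sum}, the speedup is $4+\sum_rW_r=O(J+\sqrt{J\log N})=O(\log B)$.
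\end{proof}

\appendix
\section{Appendix: Speedup $F+1$ for Fanout $F$}\label{app:fanout}

The following is the stable matching argument of Chuang et al.\ \cite{CGMP}, with every copy treated as a separate packet. It is not new, and is included for completeness.

\begin{lemma}\label{lem:fanout}
If all fanouts are at most $F$, then speedup $F+1$ suffices to emulate any PIFO switch online.
\end{lemma}

\begin{proof}
Each input ranks its waiting copies from newest to oldest, with ties broken in a fixed way. Each output ranks its waiting copies in shadow queue order. In each phase, run deferred acceptance \cite{GS}: inputs offer their copies one at a time in order of rank, moving on only after a rejection, and each output holds its best offer so far. The copies held at the end form a matching, and they cross. Any other waiting copy was either never offered or rejected. So a copy ranked above it, at its input or at its output, crosses in this phase.

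Suppose that $c$ is not on time, with $d(c)$ least, and let $\ell=\ell(c)$. Then a copy ranked above $c$ crosses in each of the $(F+1)\ell$ phases of slots $a(c),\dots,d(c)$. Those ranked above it at its input arrived in these slots, so there are fewer than $F\ell$ of them. Those ranked above it at its output are on time, so their departure slots lie in $[a(c),d(c))$, and there are fewer than $\ell$ of them. This is a contradiction.
\end{proof}

\end{document}
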